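\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\crt}{\operatorname{crit}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\pow}{\mathcal P}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\begin{document}
\title{Strong compactness and supercompactness without the full Ultrapower Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldberg proved from the Ultrapower Axiom that every strongly compact cardinal is
supercompact or a measurable limit of supercompact cardinals. We obtain this
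conclusion from a strictly weaker hypothesis: it is enough that the Ketonen
ultrapowers at successors of cardinals of countable cofinality, above the least
strongly compact cardinal, can be compared with all other ultrapowers. The main
tool is a theorem of ZFC that transfers supercompactness from Ketonen ultrapowers
to the larger strongly compact cardinals.
\end{abstract}

\section{Introduction}
\emph{How much comparison does it take to identify strong compactness with
supercompactness?} Some hypothesis is needed, since by Magidor \cite{Magidor76}
the least strongly compact cardinal can be the least measurable cardinal. Some
exceptions must also be allowed, since by Menas \cite{Menas} a measurable limit
of strongly compact cardinals is strongly compact but need not be supercompact.
Goldberg \cite{Equiv,Book} showed that there are no other exceptions if one
assumes the Ultrapower Axiom (UA), according to which any two ultrapower
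embeddings of the universe have a comparison.

His proof has two parts. The first, developed further in \cite{Least}, treats the
least strongly compact cardinal. It concerns the \emph{Ketonen embeddings}, which
come from the minimal uniform countably complete ultrafilters on a regular
cardinal \(\delta\). In \cite{Equiv}, Goldberg isolates the fragment of UA behind
this part:
\begin{quote}
\(\KU_\delta\): every Ketonen embedding at \(\delta\) has a comparison with every
ultrapower embedding of \(V\).
\end{quote}
The second part propagates supercompactness to the other strongly compact
cardinals through the Irreducibility Theorem. It draws on the structure that UA
imposes on arbitrary countably complete ultrafilters, including pushouts and the
linearity of the Ketonen order. Goldberg remarks in \cite[Section 3.2]{Equiv}
that the larger supercompact cardinals appear to be out of reach of principles
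like \(\KU_\delta\).

We show that these principles suffice, and that only some of their instances are
needed.

\begin{thm}\label{Main}
Suppose \(\KU_{\lambda^+}\) holds for every cardinal \(\lambda\) of countable
cofinality above the least strongly compact cardinal. Then a cardinal is strongly
compact if and only if it is supercompact or a measurable limit of supercompact
cardinals.
\end{thm}

The hypothesis follows at once from UA. The converse fails, even in the presence
of the large cardinals in question.

\begin{thm}\label{Strict}
Assume UA and let \(\mu\) be the least strongly compact cardinal. There is a
forcing of size less than \(\mu\) in whose extensions UA fails and \(\KU_\delta\)
holds for every regular \(\delta\geq\mu\).
\end{thm}

The Ketonen embeddings in Theorem \ref{Main} have critical point at most the
least strongly compact cardinal. So the hypothesis does not ask for a comparison
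between any two ultrafilters that witness the strong compactness of the second
one. In fact, comparison is used only to show that Ketonen ultrapowers are closed
under sequences. From there, the passage to the larger strongly compact cardinals
is a theorem of ZFC (Theorem \ref{Transfer}), and it does not involve
irreducibility. We also prove two level-by-level versions (Theorems \ref{Local}
and \ref{Exact}).

The plan of propagating supercompactness upward from Ketonen embeddings is
Goldberg's, as is the use of Solovay's stationary partitions for this purpose.
Lemma \ref{Absorption}, Corollary \ref{Small} and Theorem \ref{Closure} are also
his, and we prove them in order to track the instances of \(\KU\) they use. There
are two new steps. Theorem \ref{Complete} locates the critical point of a Ketonen
embedding without the theory of Fr\'echet cardinals in \cite{Frechet}. The
Condensation Theorem (Theorem \ref{Condensation}) replaces the Irreducibility
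Theorem. It yields small embeddings of the kind in Magidor's characterization of
supercompactness \cite{Magidor71}.

\section{Preliminaries}
We work in ZFC. Models are transitive, and class embeddings are elementary and
definable over \(V\) from parameters.

\subsection{Ultrapower embeddings}
\begin{defn}
An embedding \(j:P\to Q\) of inner models is an \emph{ultrapower embedding} with
\emph{seed} \(a\) if every element of \(Q\) has the form \(j(f)(a)\) with
\(f\in P\). It is \emph{internal} if the \(P\)-ultrafilter derived from \(j\)
using \(a\) belongs to \(P\).

A \emph{comparison} of ultrapower embeddings \(j_0:V\to M_0\) and
\(j_1:V\to M_1\) is a pair of internal ultrapower embeddings \(k_0:M_0\to N\) and
\(k_1:M_1\to N\) with \(k_0\circ j_0=k_1\circ j_1\).
\end{defn}

Ultrapower embeddings are closed under composition, and so are internal ones. If
\(k\circ j\) is an ultrapower embedding, then so is \(k\), with the same seed. An
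ultrapower embedding \(j:V\to M\) satisfies \(M^\eta\subseteq M\) if and only if
\(j[\eta]\in M\). We also need the following three observations, versions of
which occur in Goldberg's work \cite{Compactness,Frechet,Equiv}.

\begin{lma}\label{Cancel}
Suppose \(g:P\to Q\) is an ultrapower embedding, \(k:Q\to R\) is elementary, and
\(k\circ g\) is an internal ultrapower embedding. Then \(g\) is internal.
\end{lma}
\begin{proof}
The ultrafilter derived from \(g\) using \(a\) is the one derived from
\(k\circ g\) using \(k(a)\).
\end{proof}

\begin{lma}\label{Restrict}
Suppose \(j:V\to M\) is an ultrapower embedding and \(d:V\to Q\) is the
ultrapower by a countably complete ultrafilter on a set \(I\). If
\(j[I]\subseteq X\in M\), then \(d\res M:M\to d(M)\) is the ultrapower of \(M\)
by \(W\cap M\) for some countably complete ultrafilter \(W\) on \(X\).
\end{lma}
\begin{proof}
Let \(a\) be a seed of \(j\) and let \(x\in d(I)\) be a seed of \(d\). The
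internal ultrapower embedding \(d(j):Q\to d(M)\) has seed \(d(a)\) and satisfies
\(d(j)\circ d=d\circ j\). Put \(b=d(j)(x)\), so that
\(b\in d(j[I])\subseteq d(X)\). Every element of \(d(M)\) has the form
\[d(j)\bigl(d(f)(x)\bigr)(d(a))=d(j(f))(b)(d(a)).\]
Thus \(b\) is a seed of \(d\res M\). Let \(W\) be derived from \(d\) using \(b\).
\end{proof}

\begin{lma}\label{Capture}
Suppose \(j:V\to M\) is an ultrapower embedding and \(\alpha\) is an infinite
ordinal. There is a countably complete ultrafilter \(D\) on a set of size
\(2^{|j(\alpha)|}\) such that \(j_D\res\alpha=j\res\alpha\).
\end{lma}
\begin{proof}
Fix a seed \(a\in j(X)\). For \(\xi<j(\alpha)\), choose \(f_\xi:X\to\alpha\) with
\(j(f_\xi)(a)=\xi\). Let \(F(x)=\langle f_\xi(x):\xi<j(\alpha)\rangle\), and
derive \(D\) from \(j\) using \(j(F)(a)\). Each \(\xi<j(\alpha)\) equals
\(j(F)(a)(j(\xi))\), so it lies in the range of the factor embedding. The factor
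embedding is therefore the identity on \(j(\alpha)\).
\end{proof}

\subsection{Uniformity, covering, and large cardinals}
\begin{defn}
A limit ordinal is \emph{uniform} if its tail filter extends to a countably
complete ultrafilter.
\end{defn}

A limit ordinal \(\alpha\) is uniform if and only if \(\cf(\alpha)\) is, if and
only if some ultrapower embedding of \(V\) is discontinuous at \(\alpha\).

\begin{defn}
If \(j:V\to M\) is an ultrapower embedding and \(\eta\) is an uncountable regular
cardinal, let \(c_j(\eta)=\cf^M(\sup j[\eta])\).
\end{defn}

\begin{thm}[Ketonen; see {\cite[Section 3.1]{Equiv}}]\label{Cover}
Every subset of \(M\) of size at most \(\eta\) is contained in an element of
\(M\) of \(M\)-cardinality \(c_j(\eta)\).\qed
\end{thm}

Thus \(c_j(\eta)\) is the least \(M\)-cardinality of a set in \(M\) that covers
\(j[\eta]\). Its cofinality in \(V\) is \(\eta\), so \(c_j\) is strictly
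increasing. If \(j\) is continuous at \(\eta\), then \(c_j(\eta)=j(\eta)\).

\begin{thm}[Ketonen \cite{Ketonen}, Solovay \cite{Solovay}; see also
\cite{Kanamori}]\label{SC}
For uncountable regular cardinals \(\kappa\leq\delta\), the following are
equivalent:
\begin{enumerate}
\item \(\kappa\) is \(\delta\)-strongly compact.
\item Some ultrapower embedding \(i\) with critical point \(\kappa\) has
\(c_i(\delta)<i(\kappa)\).
\item Every regular cardinal in \([\kappa,\delta]\) carries a
\(\kappa\)-complete uniform ultrafilter.
\item Every \(\kappa\)-complete filter with at most \(\delta\) generators extends
to a \(\kappa\)-complete ultrafilter.
\end{enumerate}
If these hold, then \(\eta^{<\kappa}=\eta\) for all regular
\(\eta\in[\kappa,\delta]\).\qed
\end{thm}

A cardinal \(\kappa\leq\gamma\) is \emph{\(\gamma\)-supercompact} if it is the
critical point of an embedding \(j:V\to M\) with \(M^\gamma\subseteq M\).
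Requiring \(j(\kappa)>\gamma\) gives the same notion
\cite[Section 23]{Kanamori}.

\begin{thm}[Kunen; see {\cite[Section 23]{Kanamori}}]\label{Kunen}
If \(j:V\to M\) is nontrivial and \(\lambda\) is its least fixed point above
\(\crt(j)\), then \(j[\lambda]\notin M\).\qed
\end{thm}

\section{Ketonen embeddings}
Throughout the rest of the paper, \(\delta\) and \(\theta\) denote uncountable
regular cardinals.

\subsection{Zero order embeddings}
\begin{defn}
An ultrapower embedding \(j:V\to M\) is \emph{zero order} at \(\delta\) if
\(\sup j[\delta]\) is not uniform in \(M\). It is \emph{Ketonen} at \(\delta\) if
in addition \(\sup j[\delta]\) is a seed of \(j\). In this case we call \(M\) a
\emph{Ketonen ultrapower} at \(\delta\).
\end{defn}

In ZFC there is a Ketonen embedding at every \(\delta\) (\cite{Ketonen}; see
\cite[Section 3.1]{Equiv}). If \(\delta\) is uniform, such an embedding is
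discontinuous at \(\delta\), so it is the ultrapower by a nonprincipal
ultrafilter on \(\delta\).

\begin{lma}\label{Derived}
Suppose \(\ell:V\to P\) is zero order at \(\delta\). Let \(j:V\to M\) be the
ultrapower by the ultrafilter derived from \(\ell\) using \(\sup\ell[\delta]\),
and let \(h:M\to P\) be the factor embedding. Then \(j\) is Ketonen at \(\delta\)
and \(h(\sup j[\delta])=\sup\ell[\delta]\). In particular, \(h\) is continuous at
\(\sup j[\delta]\).
\end{lma}
\begin{proof}
Let \(a\) be the seed of \(j\) with \(h(a)=\sup\ell[\delta]\). Then \(\beta<a\)
if and only if \(h(\beta)<h(j(\xi))\) for some \(\xi<\delta\). Hence
\(a=\sup j[\delta]\). By the elementarity of \(h\), \(a\) is not uniform in
\(M\).
\end{proof}

\begin{lma}[Ketonen]\label{Regularity}
Suppose \(j:V\to M\) is Ketonen at \(\delta\), \(\gamma\leq\delta\), and every
regular cardinal in \([\gamma,\delta]\) is uniform. Then
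\(\delta\leq c_j(\delta)<j(\gamma)\). In particular, \(\crt(j)\leq\gamma\).
\end{lma}
\begin{proof}
In \(M\), \(c_j(\delta)\) is a regular cardinal that is at most \(j(\delta)\) and
is not uniform, while all regular cardinals in \([j(\gamma),j(\delta)]\) are
uniform.
\end{proof}

\subsection{Absorption}
Recall the principle \(\KU_\delta\) from the introduction. (In \cite{Equiv} it is
defined by a universal property and then shown to be equivalent to the form used
here.) We apply it only through the next lemma.

\begin{lma}[Goldberg]\label{Absorption}
Assume \(\KU_\delta\), and let \(j:V\to M\) be Ketonen at \(\delta\). Every
ultrapower embedding \(g:M\to R\) that is continuous at \(\sup j[\delta]\) is
internal.
\end{lma}
\begin{proof}
Let \(\delta_*=\sup j[\delta]\), and let \((k,k')\) be a comparison of \(j\) and
\(g\circ j\). Since \(\delta_*\) is not uniform in \(M\) and \(g(\delta_*)\) is
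not uniform in \(R\), the embeddings \(k\) and \(k'\) are continuous at these
respective ordinals. Therefore
\[k(\delta_*)=\sup (k\circ j)[\delta]=\sup (k'\circ g\circ j)[\delta]
=k'(g(\delta_*)).\]
So \(k\) and \(k'\circ g\) agree on \(j[V]\cup\{\delta_*\}\), and hence they are
equal. Apply Lemma \ref{Cancel}.
\end{proof}

\begin{cor}[Goldberg]\label{Small}
Assume \(\KU_\delta\), and let \(j:V\to M\) be Ketonen at \(\delta\).
\begin{enumerate}
\item If \(X\in M\), \(|X|^M<c_j(\delta)\), and \(W\) is a countably complete
ultrafilter on \(X\), then \(W\cap M\in M\).
\item If \(D\) is a countably complete ultrafilter on a set \(I\) of size less
than \(\delta\), then \(j_D\res M\) is an internal ultrapower embedding of \(M\).
\end{enumerate}
\end{cor}
\begin{proof}
For (1), the ultrapower of \(M\) by \(W\cap M\) is wellfounded, and its embedding
is continuous at all ordinals of \(M\)-cofinality greater than \(|X|^M\). So
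Lemma \ref{Absorption} applies.

For (2), cover \(j[I]\) by a set enumerated in \(M\) in order type
\(c_j(\delta)\). This ordinal has cofinality \(\delta\), so a proper initial
segment of the enumeration already covers \(j[I]\). Now use Lemma \ref{Restrict}
and (1).
\end{proof}

\subsection{The critical point}
We bound the critical point of a Ketonen embedding from below by applying
absorption to two Ketonen embeddings at once.

\begin{thm}\label{Complete}
Suppose \(\theta\) is uniform, \(\beth_\omega(\theta)\leq\delta\), and both
\(\KU_\theta\) and \(\KU_\delta\) hold. Let \(j:V\to M\) be Ketonen at
\(\delta\). If \(\gamma<\theta\) is a regular cardinal that is not uniform, then
\(j\) is the identity on \(\gamma+1\).
\end{thm}
\begin{proof}
Let \(\tau=\beth_\omega(\theta)\), a strong limit cardinal. We first show that
\(c_j(\theta)<\tau\).

Let \(d:V\to Q\) be Ketonen at \(\theta\), let \(\theta_*=\sup d[\theta]\), and
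let \(\lambda\) be the least fixed point of \(d\) above its critical point. Since
\(d\) maps \((2^\theta)^+\) into itself, \(\lambda<(2^\theta)^+\). By Corollary
\ref{Small}, \(d\res M\) is internal to \(M\). Put \(\eta=(2^{|\lambda|})^M\), so
that \(\eta<\tau\). Lemma \ref{Capture}, applied in \(M\) to \(d\res M\), gives
an internal ultrapower embedding \(g\) of \(M\), by an ultrafilter on \(\eta\),
such that
\[g\res\lambda=d\res\lambda.\]

Suppose for a contradiction that \(c_j(\theta)>\eta\). By Lemma \ref{Restrict}
applied in \(M\), \(g\res d(M)\) is an ultrapower embedding of \(d(M)\). Hence
\[e=g\circ d(j):Q\to g(d(M))\]
is an ultrapower embedding of \(Q\). We check that it is continuous at
\(\theta_*\). Since \(d(j)\) is internal to \(Q\) and \(\theta_*\) is not uniform
in \(Q\), \(d(j)\) is continuous at \(\theta_*\). Thus
\[d(j)(\theta_*)=\sup (d(j)\circ d)[\theta]=\sup d\bigl[\sup j[\theta]\bigr].\]
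As \(d\res M\) is internal to \(M\), this ordinal has \(M\)-cofinality
\(c_j(\theta)>\eta\). So \(g\) is continuous at it, as required.

By Lemma \ref{Absorption} at \(\theta\), \(e\) is internal to \(Q\). Let \(a\) be
a seed of \(d(j)\), and choose \(\langle f_\alpha:\alpha<\lambda\rangle\in Q\)
with \(d(j)(f_\alpha)(a)=\alpha\). Then \(g(\alpha)=e(f_\alpha)(g(a))\) for all
\(\alpha<\lambda\). It follows that \(d\res\lambda=g\res\lambda\) belongs to
\(Q\), contrary to Theorem \ref{Kunen}. Therefore \(c_j(\theta)\leq\eta<\tau\).

Now let \(\gamma\) be as in the statement. We may assume it is uncountable. Since
\(j\) is continuous at \(\gamma\), we have
\(j(\gamma)=c_j(\gamma)<c_j(\theta)<\tau\). By Lemma \ref{Capture},
\(j\res\gamma=j_D\res\gamma\) for a countably complete ultrafilter \(D\) on a set
of size less than \(\tau\). By Corollary \ref{Small}, \(j\res\gamma\in M\). Hence
\(j(\gamma)=c_j(\gamma)=\gamma\). By Theorem \ref{Kunen}, \(j\) moves no ordinal
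below \(\gamma\) either.
\end{proof}

\section{Closure properties of Ketonen ultrapowers}
A sequence \(\langle X_\alpha:\alpha<\eta\rangle\) of subsets of \(X\) is
\emph{\(\mu\)-independent} if for any disjoint \(u,v\in\pow_\mu(\eta)\), some
point of \(X\) lies in \(X_\alpha\) for all \(\alpha\in u\) and for no
\(\alpha\in v\). For example, if \(\mu\) is regular, the sets
\(\{\sigma\in\pow_\mu(\eta):\alpha\in\sigma\}\) form such a sequence on
\(\pow_\mu(\eta)\). By a theorem of Hausdorff, if \(\lambda^{<\mu}=\lambda\),
there is one of length \(2^\lambda\) on \(\lambda\).

The next proof follows \cite[Section 4.2]{Equiv}.

\begin{thm}[Goldberg]\label{Closure}
Assume \(\KU_\delta\). Suppose \(j:V\to M\) is Ketonen at \(\delta\) and
\(\mu=\crt(j)\) is \(\delta\)-strongly compact. Then \(c_j(\delta)=\delta\) and
\(M^{<\delta}\subseteq M\). If \(\delta\) is a successor cardinal, then
\(M^\delta\subseteq M\).
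\end{thm}
\begin{proof}
Since \(M^\mu\subseteq M\), we may assume \(\mu<\delta\). We will use the
following coding principle.
\begin{quote}
\((*)\) If \(\eta\leq\delta\), \(|X|^M<c_j(\delta)\), and in \(M\) there is a
\(\mu\)-independent sequence \(\langle X_\alpha:\alpha<\eta\rangle\) on \(X\),
then \(\pow(\eta)\subseteq M\).
\end{quote}
To prove it, note that the sequence is \(\mu\)-independent in \(V\) as well.
Given \(A\subseteq\eta\), Theorem \ref{SC} provides a \(\mu\)-complete
ultrafilter \(W\) on \(X\) with \(A=\{\alpha:X_\alpha\in W\}\). By Corollary
\ref{Small}, \(W\cap M\in M\), so \(A\in M\).

We show by induction that \(\pow(\eta)\subseteq M\) for all infinite cardinals
\(\eta<\delta\). If \(\cf(\eta)<\mu\), use the closure of \(M\) under
\(\mu\)-sequences. Otherwise \(|\pow_\mu(\eta)|=\eta\) by Theorem \ref{SC}. Then
\(|\pow_\mu(\eta)|^M<\eta^+\leq c_j(\delta)\), so \((*)\) applies. Thus \(M\)
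contains every bounded subset of \(\delta\).

Suppose \(c_j(\delta)>\delta\). Then \(W\cap M\in M\) for every countably
complete ultrafilter \(W\) on a cardinal at most \(\delta\). By Theorem
\ref{SC}(3), \(\mu\) is \(\delta\)-strongly compact in \(M\), and so
\(|\pow_\mu(\delta)|^M=\delta\). By \((*)\), \(\pow(\delta)\subseteq M\). But
then the ultrafilter on \(\delta\) that gives rise to \(j\) is an element of its
own ultrapower, which is impossible. So \(c_j(\delta)=\delta\).

By Theorem \ref{Cover}, every subset of \(M\) of size at most \(\delta\) is now
the image of a subset of \(\delta\) under an injection in \(M\). Hence
\(M^{<\delta}\subseteq M\), and \(M^\delta\subseteq M\) provided that
\(\pow(\delta)\subseteq M\).

Finally let \(\delta=\lambda^+\). If \(\cf(\lambda)\geq\mu\), then
\(\lambda^{<\mu}=\lambda\) holds in \(M\), so Hausdorff's theorem and \((*)\)
give \(\pow(\delta)\subseteq M\). If \(\cf(\lambda)<\mu\), then
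\(|\pow_\mu(\lambda)|\geq\delta\), and \(M\) computes \(j\res\pow_\mu(\lambda)\)
from \(j\res\lambda\) because \(j(\sigma)=j[\sigma]\) for
\(\sigma\in\pow_\mu(\lambda)\). In both cases \(M^\delta\subseteq M\).
\end{proof}

\begin{cor}\label{Closed}
Suppose \(\beth_\omega(\theta)\leq\delta\), every regular cardinal in
\([\theta,\delta]\) is uniform, and both \(\KU_\theta\) and \(\KU_\delta\) hold.
Then every Ketonen embedding \(j:V\to M\) at \(\delta\) satisfies
\(c_j(\delta)=\delta\). If \(\delta\) is a successor cardinal, then
\(M^\delta\subseteq M\).
\end{cor}
\begin{proof}
Let \(\mu=\crt(j)\). By Theorem \ref{Complete}, every regular cardinal in
\([\mu,\delta]\) is uniform. By Lemma \ref{Regularity}, \(c_j(\delta)<j(\mu)\).
So \(\mu\) is \(\delta\)-strongly compact, and Theorem \ref{Closure} applies.
\end{proof}

\section{The Condensation Theorem}
No comparison hypothesis is assumed in this section.

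\subsection{Reflection sets}
\begin{defn}
Suppose \(\vec T=\langle T_\beta:\beta<\tau\rangle\) is a sequence of pairwise
disjoint sets of ordinals of cofinality \(\omega\), and \(s\) is an ordinal of
uncountable cofinality. Let
\[R(\vec T,s)=\{\beta<\tau:T_\beta\cap s\text{ is stationary in }s\}.\]
\end{defn}

The following is Solovay's lemma \cite{Solovay}, stated for an ordinal \(s\) that
need not be regular. The point is that the closure required of \(M\) depends only
on the cofinality of \(s\).

\begin{lma}\label{Reflection}
Let \(\vec T\) and \(s\) be as above. If \(j:V\to M\) is elementary and \(M\) is
closed under \(\cf(s)\)-sequences, then
\[R(j(\vec T),\sup j[s])^M=j[R(\vec T,s)].\]
\end{lma}
\begin{proof}
Let \(s'=\sup j[s]\). Every club in \(s'\) contains a club of order type
\(\cf(s)\), and the latter belongs to \(M\). So \(M\) is correct about
stationarity in \(s'\).

Since \(j\) is continuous at ordinals of cofinality \(\omega\), the set \(j[s]\)
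contains all of its limit points of cofinality \(\omega\). Hence if
\(j(\vec T)_{\beta'}\cap s'\) is stationary, it contains some \(j(\xi)\). By
elementarity \(\xi\in T_\beta\) for some \(\beta\), and by disjointness
\(\beta'=j(\beta)\).

For the same reason, \(j(T_\beta)\cap s'\) agrees with \(j[T_\beta\cap s]\) on a
club. The map \(j\res s\) is increasing, cofinal in \(s'\), and continuous at
ordinals of cofinality \(\omega\). So \(j[T_\beta\cap s]\) is stationary in
\(s'\) if and only if \(T_\beta\cap s\) is stationary in \(s\).
\end{proof}

\subsection{Ketonen squares}
Let \(i:V\to N\) be any ultrapower embedding, and put \(s=\sup i[\delta]\) and
\(\delta'=c_i(\delta)\). Working in \(N\), choose a Ketonen embedding
\(j':N\to P\) at \(\delta'\). Let
\[s'=\sup j'[s]=\sup (j'\circ i)[\delta].\]
If \(e\in N\) is an increasing cofinal map from \(\delta'\) to \(s\), then
\(j'(e)\) maps \(\sup j'[\delta']\) increasingly and cofinally into \(s'\). These
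two ordinals therefore have the same cofinality in \(P\), and so \(j'\circ i\) is
zero order at \(\delta\). Lemma \ref{Derived} gives a Ketonen embedding
\(j:V\to M\) at \(\delta\) and an embedding \(h:M\to P\) such that
\begin{equation}\label{Square}
h\circ j=j'\circ i,\qquad h(\sup j[\delta])=s',\qquad
h(c_j(\delta))=(c_{j'}(\delta'))^N.
\end{equation}
\[\begin{array}{ccc}
V&\xrightarrow{\quad i\quad}&N\\[2pt]
{\scriptstyle j}\big\downarrow\;\;&&\;\;\big\downarrow{\scriptstyle j'}\\[2pt]
M&\xrightarrow{\quad h\quad}&P
\end{array}\]

\begin{defn}
We call \((j,j',h)\) a \emph{Ketonen square} for \(i\) at \(\delta\). It is
\emph{closed} if \(M^\delta\subseteq M\) and \(P^{\delta'}\cap N\subseteq P\).
\end{defn}

We do not claim that \(h\) is internal. In a closed square, \(h(\delta)=\delta'\)
by \eqref{Square}.

\begin{thm}[Condensation Theorem]\label{Condensation}
Suppose \((j,j',h)\) is a closed Ketonen square for \(i:V\to N\) at \(\delta\).
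For every nonempty set \(Z\in M\) with \(|Z|\leq\delta\), there is a function
\(k:h(Z)\to i(Z)\) in \(N\) such that
\[j'\circ k=h(j\res Z)\qquad\text{and}\qquad k\circ h\res Z=i\res Z.\]
If \(Z\) is transitive, then \(k\) is an elementary embedding.
\end{thm}
\begin{proof}
Let \(\vec S\) be a \(\delta\)-sequence of disjoint stationary subsets of
\(\delta\) consisting of ordinals of cofinality \(\omega\). Thus
\(R(\vec S,\delta)=\delta\). Let \(B=R(i(\vec S),s)^N\). Apply Lemma
\ref{Reflection} to \(j\) in \(V\), then use \eqref{Square}, and then apply Lemma
\ref{Reflection} to \(j'\) in \(N\). This gives
\[h(j[\delta])=h\bigl(R(j(\vec S),\sup j[\delta])^M\bigr)
=R\bigl(j'(i(\vec S)),s'\bigr)^P=j'[B].\]
If \(f:\delta\to Z\) is a surjection, it follows that
\[h(j[Z])=h(j(f))\bigl[h(j[\delta])\bigr]=j'(i(f))\bigl[j'[B]\bigr]
=j'\bigl[i(f)[B]\bigr].\]
So the range of \(h(j\res Z)\) is contained in \(j'[i(Z)]\), and we may define
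\(k=(j')^{-1}\circ h(j\res Z)\). Since \(j'\) is internal to \(N\), \(k\in N\).
For \(z\in Z\) we have \(j'(k(h(z)))=h(j(z))=j'(i(z))\), so \(k(h(z))=i(z)\).

If \(Z\) is transitive, then \(h(j\res Z):h(Z)\to j'(i(Z))\) and
\(j'\res i(Z):i(Z)\to j'(i(Z))\) are elementary, and therefore so is \(k\).
\end{proof}

\begin{cor}\label{Measure}
Suppose \(i:V\to N\) is an ultrapower embedding with critical point
\(\kappa\leq\delta\), \(c_i(\delta)<i(\kappa)\), and \(i\) has a closed Ketonen
square at \(\delta\). If \(\gamma\geq\kappa\) is regular and
\(2^\gamma\leq\delta\), then \(\kappa\) is \(\gamma\)-supercompact or a limit of
\(\gamma\)-supercompact cardinals.
\end{cor}
\begin{proof}
Let \(H=H(\gamma^+)\). It has size at most \(\delta\), so it belongs to \(M\).
Let \(k:h(H)\to i(H)\) be given by Theorem \ref{Condensation}. For
\(\alpha<\kappa\),
\[\alpha\leq h(\alpha)\leq k(h(\alpha))=i(\alpha)=\alpha,\]
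so both \(h\) and \(k\) are the identity on \(\kappa\).

Let \(X=\pow_\kappa(\gamma)\). By Theorem \ref{SC}, \(|X|=\gamma\). So \(H\)
contains \(X\), all functions from \(X\) to \(\gamma\), and all sequences of
subsets of \(X\) of length at most \(\gamma\). The set \(\sigma=k[h(\gamma)]\)
belongs to \(N\), is contained in \(i(\gamma)\), and has order type
\(h(\gamma)<\delta'<i(\kappa)\). Thus \(\sigma\in i(X)=k(h(X))\). Let
\[\mathcal W=\{A\in h(\pow(X)):\sigma\in k(A)\}.\]
Then \(\mathcal W\) is a normal fine \(P\)-ultrafilter on \(h(X)\), and it is
\(\kappa\)-complete for sequences in \(P\). It belongs to \(N\), where it is a
subset of \(P\) of size at most \(h(\delta)=\delta'\). Since the square is
closed, \(\mathcal W\in P\).

Fix an infinite cardinal \(\nu<\kappa\). Since \(h(\nu)=\nu\), the elementarity
of \(h\) gives a \(\nu^+\)-complete normal fine ultrafilter on \(X\) in \(M\). As
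\(H\subseteq M\), it is such an ultrafilter in \(V\). Its ultrapower is closed
under \(\gamma\)-sequences, and its embedding sends \(\kappa\) above \(\gamma\).
The critical point of this embedding is therefore a \(\gamma\)-supercompact
cardinal in \((\nu,\kappa]\).
\end{proof}

\section{Supercompactness}
\subsection{The global equivalence}
We begin with the part of the argument that requires only ZFC.

\begin{thm}\label{Transfer}
Suppose \(\mu<\kappa\) are strongly compact and \(\tau<\kappa\). Assume:
\begin{quote}
\((\dagger)\) For every cardinal \(\lambda\geq\tau\) of countable cofinality,
every Ketonen ultrapower at \(\lambda^+\) is closed under
\(\lambda^+\)-sequences.
\end{quote}
Then \(\kappa\) is supercompact or a limit of supercompact cardinals.
\end{thm}
\begin{proof}
Fix a regular \(\gamma\geq\kappa\) and a cardinal \(\lambda>2^\gamma\) of
countable cofinality, and let \(\delta=\lambda^+\). Let \(i:V\to N\) be an
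ultrapower embedding with critical point \(\kappa\) such that
\(\delta'=c_i(\delta)<i(\kappa)\). Since \(i\) fixes \(\mu\) and \(\tau\), the
model \(N\) satisfies \((\dagger)\), and \(\mu\) is strongly compact in \(N\).

We check that \((\dagger)\) applies to \(\delta'\) in \(N\). Let
\(\langle\lambda_n:n<\omega\rangle\) be an increasing sequence of uncountable
regular cardinals cofinal in \(\lambda\), and let
\(\lambda'=\sup_n c_i(\lambda_n)\). Then \(\lambda\leq\lambda'\leq\delta'\).
Since \(N^\omega\subseteq N\), \(\lambda'\) is a cardinal of countable cofinality
in \(N\), and \(i[\lambda]\) is covered by some \(Y\in N\) with
\(|Y|^N=\lambda'\). Then \(i[{}^\omega\lambda]\subseteq{}^\omega Y\). By Theorem
\ref{SC} applied to \(\mu\) in \(N\), the set \({}^\omega Y\) has
\(N\)-cardinality at most \((\lambda'^+)^N\). Since \({}^\omega\lambda\) surjects
onto \(\delta\), we obtain \(\delta'\leq(\lambda'^+)^N\). As \(\delta'\) is
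regular in \(N\), it follows that \(\delta'=(\lambda'^+)^N\).

By \((\dagger)\) in \(V\) and in \(N\), every Ketonen square for \(i\) at
\(\delta\) is closed. By Corollary \ref{Measure}, for each \(\nu<\kappa\) there
is a \(\gamma\)-supercompact cardinal in \((\nu,\kappa]\). This holds for all
regular \(\gamma\geq\kappa\). So for each \(\nu<\kappa\), a single cardinal in
\((\nu,\kappa]\) is \(\gamma\)-supercompact for arbitrarily large \(\gamma\), and
that cardinal is supercompact.
\end{proof}

\begin{thm}\label{Global}
Suppose \(\rho\) is a cardinal and \(\KU_{\lambda^+}\) holds for all cardinals
\(\lambda>\rho\) of countable cofinality.
\begin{enumerate}
\item The least strongly compact cardinal, if it exists, is supercompact.
\item Every strongly compact cardinal \(\kappa>\rho\) is supercompact or a limit
of supercompact cardinals.
\end{enumerate}
\end{thm}
\begin{proof}
Let \(\mu\) be the least strongly compact cardinal, and put
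\(\theta=\max(\mu,\rho)^{+\omega+1}\) and \(\tau=\beth_\omega(\theta)\). Then
\(\KU_\theta\) holds, and all regular cardinals from \(\mu\) on are uniform. By
Corollary \ref{Closed}, \((\dagger)\) holds for this \(\tau\).

By Lemma \ref{Regularity}, the Ketonen embeddings in \((\dagger)\) have critical
point at most \(\mu\). One critical point occurs for arbitrarily large
\(\lambda\). It is supercompact, so it equals \(\mu\). This proves (1).

For (2), we may now assume \(\kappa>\mu\). Since \(\kappa\) is inaccessible,
\(\tau<\kappa\), and Theorem \ref{Transfer} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
For the forward implication, apply Theorem \ref{Global} with \(\rho\) the least
strongly compact cardinal, and recall that strongly compact cardinals are
measurable. The converse is Menas's theorem \cite{Menas}.
\end{proof}

\subsection{Level-by-level results}
Our first local result makes no assumption above \(\delta\), at the cost of one
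exponential in the degree of supercompactness.

\begin{thm}\label{Local}
Suppose \(\rho<\kappa\leq\delta\), \(\delta\) is a successor cardinal, and
\(\KU_\theta\) holds for all regular \(\theta\in[\rho,\delta]\). If \(\kappa\) is
\(\delta\)-strongly compact, then for every regular \(\gamma\geq\kappa\) with
\(2^\gamma\leq\delta\), \(\kappa\) is \(\gamma\)-supercompact or a limit of
\(\gamma\)-supercompact cardinals.
\end{thm}
\begin{proof}
Let \(i:V\to N\) be an ultrapower embedding with critical point \(\kappa\) such
that \(\delta'=c_i(\delta)<i(\kappa)\).

\medskip\noindent\emph{Case 1: the regular cardinals that are not uniform are
unbounded in \(\kappa\).}
We claim that some Ketonen embedding \(j\) at \(\delta\) is the identity on
\(\kappa\). If \(\delta'\) is not uniform in \(N\), then \(i\) is zero order at
\(\delta\), and Lemma \ref{Derived} provides such a \(j\). If \(\delta'\) is
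uniform in \(N\), then since \(\kappa\leq\delta'<i(\kappa)\), the uniform regular
cardinals are unbounded in \(\kappa\), and the claim follows from Theorem
\ref{Complete}. By Lemma \ref{Regularity}, \(\crt(j)=\kappa\). By Theorem
\ref{Closure}, \(\kappa\) is \(\delta\)-supercompact.

\medskip\noindent\emph{Case 2: for some regular \(\theta\in[\rho,\kappa)\), all
regular cardinals in \([\theta,\delta]\) are uniform.}
Let \((j,j',h)\) be a Ketonen square for \(i\) at \(\delta\). The embedding \(i\)
fixes \(\rho\) and \(\theta\), and
\(\beth_\omega(\theta)<\kappa\leq\delta'\leq i(\delta)\). So Corollary
\ref{Closed} applies to \(j\) in \(V\) and to \(j'\) in \(N\). It gives
\(M^\delta\subseteq M\) and, by \eqref{Square}, \(h(\delta)=\delta'\). Thus the
\(N\)-cardinal \(\delta'\) is a successor cardinal in \(P\subseteq N\), and hence
in \(N\). By the last clause of Corollary \ref{Closed} in \(N\), the square is
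closed. Apply Corollary \ref{Measure}.
\end{proof}

Above the least strongly compact cardinal, the loss can be removed under GCH. We
need two theorems of ZFC. The first combines Silver's factorization theorem
(\cite{Silver}; see \cite[Theorem 7.5.26]{Book}) with the theorem of Kunen and
Prikry \cite{KunenPrikry} that, for regular \(\eta\), an \(\eta\)-indecomposable
ultrafilter is \(\eta^+\)-indecomposable.

\begin{thm}[Silver, Kunen--Prikry]\label{SilverThm}
Suppose \(2^\delta=\delta^+\) and \(h\) is an ultrapower embedding of \(V\) that
is continuous at \(\delta\). Then \(h=h'\circ j_D\), where \(D\) is a countably
complete ultrafilter on a cardinal less than \(\delta\) and \(h'\) is an
elementary embedding that is the identity on \(j_D(\delta^{++})\).\qed
\end{thm}

\begin{thm}[Goldberg {\cite[Section 3]{Comb}}]\label{Amenable}
Suppose \(\tau\) is strongly compact and \(D\) is a countably complete
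ultrafilter on a cardinal less than \(\tau\). Every ultrapower embedding of
\(M_D\) that is the identity on \(j_D(\tau)\) is internal.\qed
\end{thm}

\begin{thm}[GCH]\label{Exact}
Let \(\mu\) be the least strongly compact cardinal, and assume \(\KU_\theta\) for
all regular \(\theta\geq\mu\). Suppose \(\mu\leq\kappa\leq\delta\) and \(\delta\)
is a successor cardinal. Then \(\kappa\) is \(\delta\)-strongly compact if and
only if it is \(\delta\)-supercompact or a measurable limit of
\(\delta\)-supercompact cardinals.
\end{thm}
\begin{proof}
The backward implication is due to Menas. For the forward one, we may assume
\(\kappa>\mu\) by Theorem \ref{Global}. Take \(i:V\to N\) and \(\delta'\) as in
the proof of Theorem \ref{Local}. Case 2 of that proof, with \(\theta=\mu\),
gives a closed Ketonen square \((j,j',h)\). By Theorem \ref{Condensation} with
\(Z=\delta\), \(h(\alpha)\leq i(\alpha)\) for \(\alpha<\delta\), so \(h\) is the
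identity on \(\kappa\). By Lemma \ref{Regularity}, \(\delta<j(\mu)\) and
\(\delta'<j'(\mu)\).

By Lemma \ref{Absorption}, \(h\) is internal to \(M\). It is continuous at
\(\delta\), because \(\delta=c_j(\delta)\) is not uniform in \(M\). Apply Theorem
\ref{SilverThm} in \(M\) to obtain \(D\) and \(h'\). Since
\(M^\delta\subseteq M\), \(D\) is a countably complete ultrafilter in \(V\), and
its ultrapower \(d:V\to Q\) satisfies \(d\res M=j_D^M\). Thus
\(h=h'\circ d\res M\), \(d(\delta)=\delta'\), and \(d\) is the identity on
\(\kappa\). The embedding \(h'\) fixes all ordinals up to and including
\((2^{\delta'})^{d(M)}\). Together with the closure of the square, this gives
\begin{equation}\label{Agree}
\pow(\delta')\cap Q=\pow(\delta')\cap d(M)=\pow(\delta')\cap P
=\pow(\delta')\cap N.
\end{equation}

Let \(m=h'\circ d(j):Q\to P\). Then \(m\circ d=h\circ j=j'\circ i\), and
\(m\res\delta'=h(j\res\delta)\) because \(h'\) is the identity on \(\delta'+1\).
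By Theorem \ref{Condensation}, \(m[\delta']\subseteq\ran(j')\). Since \(d\) has a
seed below \(\delta'\), \(\ran(m)\subseteq\ran(j')\). We therefore have an
elementary embedding
\[k=(j')^{-1}\circ m:Q\to N\]
with \(k\circ d=i\). It is an ultrapower embedding, it is the identity on
\(\kappa\), and \(k_0=k\res\delta'\) belongs to \(N\) by Theorem
\ref{Condensation}. We will show that \(k\) is internal to \(Q\).

Let \(t=\sup j'[\delta']\). By \eqref{Agree}, \(k_0\) is continuous at limit
ordinals of \(N\)-cofinality less than \(\mu\). Since
\(\cf^P(t)=\delta'<j'(\mu)\), the function \(j'(k_0)\) is continuous at \(t\).
Hence
\[j'(k_0)(t)=\sup_{\alpha<\delta'}j'(k(\alpha))=\sup m[\delta']
=h(\sup j[\delta])\in\ran(h').\]
Every ordinal below \(j'(\mu)\) is \(j'(f)(t)\) for some \(f:\delta'\to\mu\) in
\(N\). By \eqref{Agree}, \(f\in Q\). Since \(k\) is the identity on \(\mu\), we
have \(f=k(f)\circ k_0\). Applying \(j'\),
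\[j'(f)(t)=m(f)\bigl(j'(k_0)(t)\bigr)\in\ran(h').\]
So \(\ran(h')\) contains every ordinal below \(j'(\mu)=h'(d(j(\mu)))\), which
means that \(h'\) is the identity on \(d(j(\mu))\). By Theorem \ref{Amenable},
applied in \(M\) with \(\tau=j(\mu)\), \(h'\) is internal to \(d(M)\). So \(m\)
is internal to \(Q\), and by Lemma \ref{Cancel}, so is \(k\).

Now \(k[\delta']\in N\) and \(k(d(\kappa))=i(\kappa)>\delta'\geq d(\kappa)\). So
in \(Q\), \(\crt(k)\) is a \(d(\delta)\)-supercompact cardinal in
\([\kappa,d(\kappa)]\). By the elementarity of \(d\), for every \(\nu<\kappa\)
there is a \(\delta\)-supercompact cardinal in \((\nu,\kappa]\).
\end{proof}

\section{Separating the hypothesis from UA}
We use three consequences of UA from \cite[Sections 3.2 and 5.1]{Equiv} (see also
\cite{Book}). Say that \(e\) \emph{factors through} \(j\) if \(e=k\circ j\) for
an internal ultrapower embedding \(k\). First, the Ketonen embedding at
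\(\delta\) is unique. Second, every embedding that is zero order at \(\delta\)
factors through it. Third, an ultrapower embedding of \(V\) factors through only
finitely many ultrapower embeddings.

\begin{lma}[UA]\label{Low}
Let \(\mu_0<\mu_1\) be the first two measurable cardinals. Every ultrapower
embedding of \(V\) maps \(\mu_1\) into itself, and every uniform regular cardinal
other than \(\mu_0\) carries a \(\mu_1\)-complete uniform ultrafilter.
\end{lma}
\begin{proof}
Let \(e_n:V\to R_n\) be the \(n\)-fold iterate of the Ketonen embedding at
\(\mu_0\). An ultrapower embedding whose critical point is the least measurable
cardinal is zero order at that cardinal. So if \(e=k\circ e_n\) with \(k\)
internal and \(\crt(k)=e_n(\mu_0)\), then \(e\) factors through \(e_{n+1}\).
Taking \(n\) maximal, we can write any ultrapower embedding \(e\) as
\(k\circ e_n\), where \(k\) is internal and is the identity on
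\(e_n(\mu_1)=\mu_1\). This proves the first statement.

Suppose \(e\) is discontinuous at a regular \(\eta\neq\mu_0\). Since \(e_n\) is
continuous at \(\eta\), \(k\) is discontinuous at \(e_n(\eta)\). So in \(R_n\),
\(e_n(\eta)\) carries an \(e_n(\mu_1)\)-complete uniform ultrafilter. The second
statement follows by elementarity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Strict}]
Since \(\mu\) is supercompact, \(\mu_1<\mu\). Let \(\mathbb P\in V_{\mu_1}\) be
the forcing that adds a Cohen real, then a Cohen subset of \(\mu_0^+\), and then,
by an Easton support iteration, a Cohen subset of each inaccessible non-Mahlo
cardinal below \(\mu_0\). Let \(G\) be generic. By the argument of Kunen and
Paris \cite{KunenParis}, in the form given in \cite[Section 3.1]{Unique},
\(\mu_0\) carries two distinct normal ultrafilters in \(V[G]\).

The forcing after the Cohen real is countably closed. So by Hamkins
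\cite{Hamkins}, a subset of \(V\) in \(V[G]\) belongs to \(V\) whenever its
intersection with each countable set of \(V\) does. On any countable family of
sets, a countably complete ultrafilter agrees with a principal one. Therefore:
\begin{quote}
\((**)\) If \(W\) is a countably complete ultrafilter of \(V[G]\) on a set in
\(V\), then \(W\cap V\in V\).
\end{quote}
Thus an ordinal that is uniform in \(V[G]\) is uniform in \(V\). The converse
holds by Lemma \ref{Low}, the L\'evy--Solovay theorem, and the measurability of
\(\mu_0\) in \(V[G]\). In particular, \(\mu_0\) is still the least measurable
cardinal.

It follows that UA fails in \(V[G]\). Indeed, a comparison of the ultrapowers by
two normal ultrafilters on \(\mu_0\) would consist of embeddings that fix
\(\mu_0\). By commutativity, the two ultrafilters would then be equal.

Now fix a regular \(\delta\geq\mu\). In \(V\), let \(j:V\to M\) be the Ketonen
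embedding at \(\delta\), let \(\delta_*=\sup j[\delta]\), and let \(U\) be
derived from \(j\) using \(\delta_*\). By Lemma \ref{Low}, \(\mu_0^+\) is not
uniform. So Theorem \ref{Complete} with \(\theta=\mu_1\) gives
\(\crt(j)\geq\mu_1\). Hence \(U\) generates an ultrafilter \(\hat U\) in
\(V[G]\), whose ultrapower is the lift \(\hat\jmath:V[G]\to M[G]\). Note that
\(V[G]_{\mu_1}\subseteq M[G]\).

Working in \(V[G]\), let \(\ell:V[G]\to P\) be zero order at \(\delta\), and let
\(s=\sup\ell[\delta]\). We will show that the ultrafilter \(W\) derived from
\(\ell\) using \(s\) is \(\hat U\), and that the factor embedding
\(k:M[G]\to P\) is internal. This suffices. The first fact makes \(\hat\jmath\)
the only Ketonen embedding at \(\delta\) in \(V[G]\). By the second, a Ketonen
square for any ultrapower embedding \(i\) is a comparison of \(\hat\jmath\) with
\(i\).

By \((**)\), \(W\cap V\in V\). This ultrafilter is uniform, concentrates on
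ordinals that are not uniform, and makes every regressive function bounded on a
large set. So its ultrapower embedding is Ketonen at \(\delta\) in \(V\), with
the identity function representing the supremum of the image of \(\delta\). By
uniqueness \(W\cap V=U\), and hence \(W=\hat U\).

Fix an ordinal seed \(a<\ell(\xi)\) of \(\ell\). It is also a seed of \(k\). By
\((**)\), the \(V\)-ultrafilter derived from \(\ell\) using \((s,a)\) belongs to
\(V\). Let \(\ell_0:V\to P_0\) be its ultrapower, with seed \((s_0,a_0)\), and
define
\[\pi\bigl(\ell_0(f)(s_0,a_0)\bigr)=\ell(f)(s,a).\]
As in Lemma \ref{Derived}, \(s_0=\sup\ell_0[\delta]\). The ultrafilter derived
from \(\ell_0\) using \(s_0\) is \(U\). So the factor embedding \(k_0:M\to P_0\)
is continuous at \(\delta_*\), and it is internal by Lemma \ref{Absorption}.
Moreover \(\pi\circ k_0=k\res M\), since these embeddings agree on
\(j[V]\cup\{\delta_*\}\). Let \(E\) be the power set of \(\mathbb P\) in \(V\),
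and let
\[\Gamma=\{b\in k_0(E):\pi(b)\cap k(G)\neq\emptyset\}.\]
By Lemma \ref{Low}, \(k_0(E)=\ell_0(E)\) has rank less than \(\mu_1\). So
\(\Gamma\in M[G]\).

Given a name \(\dot A\in M\) for a subset \(A\) of \(j(\xi)\), define
\(f_{\dot A}:j(\xi)\to E\) in \(M\) by
\(f_{\dot A}(x)=\{p:p\Vdash\check x\in\dot A\}\). Then \(x\in A\) if and only if
\(f_{\dot A}(x)\) meets \(G\). Therefore
\[a\in k(A)\iff k(f_{\dot A})(a)\cap k(G)\neq\emptyset
\iff k_0(f_{\dot A})(a_0)\in\Gamma.\]
The last condition can be evaluated in \(M[G]\). So the ultrafilter derived from
\(k\) using \(a\) belongs to \(M[G]\), and \(k\) is internal.
\end{proof}

The failure of UA in this model is produced by a small forcing, which leaves the
following question open.

\begin{qst}
Suppose there is a strongly compact cardinal and \(\KU_\delta\) holds for all
regular \(\delta\). Is there a cardinal \(\nu\) such that the ultrapowers by any
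two \(\nu\)-complete ultrafilters have a comparison?
\end{qst}

Under full UA, the equivalence in Theorem \ref{Exact} holds at every successor
cardinal with no further assumption \cite{Equiv}. In that local respect our
results do not subsume Goldberg's. They also leave open his question about the
level-by-level equivalence at inaccessible cardinals.

\begin{qst}
Can GCH be removed from Theorem \ref{Exact}?
\end{qst}

\end{document}
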